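\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\uc}{uc}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{Ulrich bundles of factorial rank on flag varieties and quiver Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct Ulrich bundles of rank $N!$ on every $N$-dimensional flag variety of type $A$ with at most four steps, for every power of the minimal ample class. For sufficiently divisible powers, no Ulrich bundle has rank below $8^{-N}\sqrt{N!}$. The proof identifies these varieties with intersections of osculating Schubert varieties in a Grassmannian. It also applies to quiver Grassmannians of rigid representations of a class of quivers containing all generalized Kronecker quivers.
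\end{abstract}

\noindent\textbf{MSC}: Primary 14J60; Secondary 14M15, 16G20

\noindent\textbf{Keywords:} Ulrich bundle, flag variety, quiver Grassmannian, Wronski map

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $N$ with a very ample line bundle $L$. A nonzero vector bundle $E$ on $X$ is \emph{Ulrich} with respect to $L$ if $E\otimes L^{-t}$ has no cohomology for $1\le t\le N$. Eisenbud, Schreyer and Weyman \cite{ESW} asked whether such a bundle always exists and how small its rank can be. The least rank is the \emph{Ulrich complexity} $\uc(X,L)$. Anghel \cite{An} recently found surfaces without Ulrich bundles, and Lopez \cite{Lo} extended this to higher dimensions. Both questions therefore have to be studied for particular classes of varieties.

On rational homogeneous spaces, most work has concerned irreducible homogeneous bundles. Costa and Mir\'o-Roig \cite{CM} classified the Ulrich ones on Grassmannians, where they always exist. Fonarev \cite{Fon} and Lee and Park \cite{LP} treated the other spaces of Picard number one.

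In higher Picard number the answers for the minimal ample class are mostly negative. Coskun, Costa, Huizenga, Mir\'o-Roig and Woolf \cite{CCHMW} found irreducible homogeneous Ulrich bundles on special two-step flag varieties, and proved that there are none when the flags have three or more steps. Fang and Nakayama \cite{FN} proved that there are none on isotropic flag varieties of Picard number at least two. Other constructions are thus needed.

We give an explicit construction of a different kind. Write $L_1,\dots,L_s$ for the Pl\"ucker line bundles on the flag variety $F(k_1,\dots,k_s;n)$.

\begin{thm}[Theorem \ref{main}]\label{intro}
Let $X=F(k_1,\dots,k_s;n)$ with $s\le 4$, let $N=\dim X$, and let $L=L_1\otimes\dots\otimes L_s$. For every $c\ge1$, the variety $X$ carries an Ulrich bundle of rank $N!$ with respect to $L^{c}$. If $c$ is divisible by all primes $p\le N$, then
\[
8^{-N}\sqrt{N!}\ \le\ \uc(X,L^c)\ \le\ N!.
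\]
\end{thm}

This covers all two-step flag varieties, as well as the three- and four-step ones, where no irreducible homogeneous bundle is Ulrich for $L$. It also shows that $\log\sup_c\uc(X,L^c)$ has order $N\log N$. The construction applies to some further polarizations (Theorem \ref{main}) and to many quiver Grassmannians (Theorem \ref{quiver}). We do not settle the problem for all $G/P$. Flags with five or more steps and isotropic flags are not covered, and we do not claim that our bundles are homogeneous.

The model is Beauville's bundle of rank $N!$ on the Veronese varieties \cite{Bea}, obtained by pushing a line bundle forward along $(\PP^1)^N\to\PP^N$. We combine his construction with the commuting operators of Karp and Purbhoo \cite{KP}, which grew out of the work of Mukhin, Tarasov and Varchenko \cite{MTV} on the Wronski map. This gives Ulrich bundles on smooth intersections of osculating Schubert varieties. We then show that osculating flags are in general position whenever the general configuration of their type has no moduli. Finally, we present flag varieties as Schubert intersections for such configurations. The last two steps use the link between Schubert calculus and star-shaped quivers, and ideas on general representations and exceptional sequences due to Schofield, Crawley-Boevey, Derksen and Weyman \cite{Sch,CB,DW}. The lower bound is the divisibility argument of \cite{ESW} for Veronese varieties.

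\paragraph{Plan of the paper}
Section 2 states the results precisely and recalls what we need about quivers, osculating flags and the Karp--Purbhoo operators. Section 3 carries out the three steps above and proves the theorems.

\paragraph{Notations and conventions}
\begin{itemize}
\item $Gr(d,W)$: the Grassmannian of $d$-dimensional subspaces of $W$, with its Pl\"ucker line bundle $\OO(1)$;
\item $\mathfrak S_I$: the symmetric group of a finite set $I$;
\item $S^\lambda$, $\chi^\lambda$: the Specht module of a partition $\lambda$ and its character;
\item $f^{\kappa/\lambda}$: the number of standard tableaux of shape $\kappa/\lambda$;
\item $\rep Q$: the category of finite-dimensional representations of a quiver $Q$;
\item $\langle A,B\rangle=\dim\Hom(A,B)-\dim\Ext^1(A,B)$: the Euler form on $\rep Q$, which depends only on dimension vectors.
\end{itemize}

\section{Preliminaries}

We work over $\C$. All quivers are finite and have no oriented cycles.

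\subsection{Flag varieties and Ulrich bundles}

For $0<k_1<\dots<k_s<n$, the variety $F(k_1,\dots,k_s;n)$ parametrizes flags $U_1\subset\dots\subset U_s\subset\C^n$ with $\dim U_i=k_i$. We put $L_i=\det U_i^*$.

A nonzero coherent sheaf on a smooth variety which satisfies the Ulrich vanishing conditions is locally free \cite{ESW,Bea}. It is therefore enough to construct sheaves.

\begin{thm}\label{main}
Let $X=F(k_1,\dots,k_s;n)$, $N=\dim X$ and $L=L_1^{a_1}\otimes\dots\otimes L_s^{a_s}$, with all $a_i\ge1$. Assume that either
\begin{itemize}
\item[(a)] $a_1+\dots+a_s\le4$, or
\item[(b)] $(a_1,\dots,a_s)$ is $(1,b)$, $(b,1)$ or $(1,b,1)$ for some $b\geq1$.
\end{itemize}
Then for every $c\ge1$ there is an Ulrich bundle of rank $N!$ on $X$ with respect to $L^c$. In case (a), if every prime $p\le N$ divides $c$, then $\uc(X,L^c)\ge8^{-N}\sqrt{N!}$.
\end{thm}

\subsection{Quiver representations}

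The category $\rep Q$ is hereditary, so $\Ext^1$ is right exact in each variable. A representation $V$ is \emph{rigid} if $\Ext^1(V,V)=0$. Equivalently, its orbit is dense among the representations with its dimension vector. Hence two rigid representations with the same dimension vector are isomorphic. We use two standard facts.

\begin{lem}[\cite{Bon}]\label{tilt}
For every rigid representation $V$ there is a rigid representation $T$ having $V$ as a direct summand, with the following property: if $\Ext^1(T,M)=\Ext^1(M,T)=0$, then $M$ is a direct summand of a sum of copies of $T$.
\end{lem}

Here $T$ is a tilting completion of $V$. The first vanishing gives a resolution $0\to T_1\to T_0\to M\to0$ with $T_0,T_1\in\operatorname{add}T$, and the second makes it split.

\begin{lem}[\cite{CB}; see also \cite{DW}]\label{embed}
Let $\Sigma$ and $Q$ be quivers. Let $R_i\in\rep\Sigma$ be indexed by the vertices of $Q$, and suppose that
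\[
\dim\Hom(R_i,R_j)=\delta_{ij},\qquad \dim\Ext^1(R_i,R_j)=\#\{\text{arrows } i\to j\}.
\]
Then there is an exact fully faithful functor $\Phi\colon\rep Q\to\rep\Sigma$ which sends the simple representation at $i$ to $R_i$ and induces isomorphisms on $\Ext^1$. Its essential image is
\[
\{M : \Hom(P,M)=\Ext^1(P,M)=0\}
\]
for some $P\in\rep\Sigma$.
\end{lem}

Indeed, suitably ordered, the $R_i$ form an exceptional sequence, and $P$ is the sum of the terms completing it.

For $V\in\rep Q$ and a dimension vector $e$, the \emph{quiver Grassmannian} $Gr_e(V)\subset\prod_i Gr(e_i,V_i)$ parametrizes the subrepresentations $(U_i)$ of dimension vector $e$. If $V$ is rigid and $Gr_e(V)$ is nonempty, then it is smooth and irreducible \cite{CEFR}.

\begin{defi}
A quiver $Q$ is \emph{admissible} if there are functions $h_1,\dots,h_r$ from its vertex set to $\mathbb Z_{\ge0}$ such that, for all vertices $i\neq j$,
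\begin{equation}\label{adm}
\#\{a : h_a(i)>h_a(j)\}=1+\#\{\text{arrows } i\to j\}.
\end{equation}
\end{defi}

For example, suppose that the vertices are divided into sources and sinks, with exactly $m$ arrows from each source to each sink. Take two injective functions inducing opposite orders, together with $m$ copies of the indicator function of the sources. These satisfy \eqref{adm}. In particular, generalized Kronecker quivers and subspace quivers are admissible.

\begin{thm}\label{quiver}
Let $V$ be a rigid representation of an admissible quiver, and suppose that $X=Gr_e(V)$ has dimension $N\geq1$. Put $L=\bigotimes_i\det U_i^*$. For every $c\geq1$, there is an Ulrich bundle of rank $N!$ on $X$ with respect to $L^c$.
\end{thm}

\subsection{Osculating Schubert varieties}

Let $W$ be the space of polynomials in $u$ of degree less than $D$. The \emph{osculating flag} at $p\in\C$ is the filtration of $W$ by order of vanishing at $p$. Fix $d$, let $\nu$ be the $d\times(D-d)$ rectangle, and put $K=d(D-d)$.

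The orders of vanishing at $p$ of the elements of $U\in Gr(d,W)$ have the form $\mu_d<\mu_{d-1}+1<\dots<\mu_1+d-1$ for a partition $\mu\subseteq\nu$, called the \emph{ramification} of $U$ at $p$. Let $\Omega_\mu(p)$ be the Schubert variety of subspaces whose ramification at $p$ contains $\mu$. It is Cohen--Macaulay of codimension $|\mu|$, and we denote its class by $\sigma_\mu$.

\begin{thm}[Eisenbud--Harris \cite{EH}]\label{EHthm}
If $p_1,\dots,p_r$ are distinct, then every component of $\bigcap_a\Omega_{\mu^a}(p_a)$ has codimension $\sum_a|\mu^a|$. In particular, if this intersection is nonempty, then $\prod_a\sigma_{\mu^a}\ne0$.
\end{thm}

Use the basis $u^j/j!$, $0\le j<D$, of $W$. For $\lambda\subseteq\nu$, let $\Delta^\lambda$ be the Pl\"ucker coordinate with indices $\lambda_d,\lambda_{d-1}+1,\dots,\lambda_1+d-1$. The translate $\{g(u+t):g\in U\}$ has Pl\"ucker coordinates
\begin{equation}\label{translate}
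\Delta^\lambda(t)=\sum_{\lambda\subseteq\kappa\subseteq\nu}\frac{f^{\kappa/\lambda}}{|\kappa/\lambda|!}\,t^{|\kappa/\lambda|}\Delta^\kappa .
\end{equation}
The ideal of $\Omega_\mu(p)$ in $Gr(d,W)$ is generated by the linear forms $\Delta^\lambda(p)$ with $\lambda\not\supseteq\mu$.

For parameters $z_1,\dots,z_K$ and a partition $\lambda$, define an element of the group algebra of $\mathfrak S_K$ by
\begin{equation}\label{beta}
\beta^\lambda(t)=\sum_{\substack{I\subseteq\{1,\dots,K\}\\|I|=|\lambda|}}\Big(\sum_{\sigma\in\mathfrak S_I}\chi^\lambda(\sigma)\,\sigma\Big)\prod_{i\notin I}(z_i+t),
\qquad \beta^\lambda=\beta^\lambda(0).
\end{equation}

\begin{thm}[Karp--Purbhoo {\cite[Theorem 1.3]{KP}}]\label{KPthm}
The elements $\beta^\lambda$ commute and satisfy the quadratic Pl\"ucker relations. Moreover,
\[
\beta^\lambda(t)=\sum_{\kappa\supseteq\lambda}\frac{f^{\kappa/\lambda}}{|\kappa/\lambda|!}\,t^{|\kappa/\lambda|}\beta^\kappa .
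\]
\end{thm}

These identities hold for all complex values of the $z_i$, and hence as polynomial identities. What matters for us is that $\beta^\lambda$ has degree at most one in each $z_i$.

\section{Ulrich bundles on flag varieties and quiver Grassmannians}

\subsection{Ulrich bundles on osculating intersections}

\begin{prop}\label{construct}
Let $p_1,\dots,p_r\in\C$ be distinct. Suppose that the scheme $Z=\bigcap_a\Omega_{\mu^a}(p_a)$ is a smooth irreducible variety of dimension $N\ge1$. For every $c\ge1$, it carries an Ulrich bundle of rank $N!$ with respect to $\OO(c)$.
\end{prop}

\begin{proof}
By Theorem \ref{EHthm}, $N=K-\sum_a|\mu^a|$. Divide $\{N+1,\dots,K\}$ into sets $I_1,\dots,I_r$ with $|I_a|=|\mu^a|$. Put $z_i=-p_a$ for $i\in I_a$, and keep $z_1,\dots,z_N$ as variables. Every $\beta^\lambda(t)$ now commutes with $\mathfrak S_{I_1}\times\dots\times\mathfrak S_{I_r}$, so it acts on
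\[
B=\Hom_{\mathfrak S_{I_1}\times\dots\times\mathfrak S_{I_r}}\big(S^{\mu^1}\boxtimes\dots\boxtimes S^{\mu^r},\,S^\nu\big).
\]
The dimension of $B$ is the coefficient of the Schur function $s_\nu$ in $s_1^N\prod_a s_{\mu^a}$. Since $Z$ is a proper intersection of Cohen--Macaulay subvarieties,
\begin{equation}\label{degree}
\dim B=\int_{Gr(d,W)}\sigma_1^N\prod_a\sigma_{\mu^a}=\deg Z .
\end{equation}

\textbf{Step 1:} On $B$, the operators $\beta^\lambda$ satisfy the equations of $Z$.

The inner sum in \eqref{beta} is a multiple of the projector onto the $S^\lambda$-isotypic part for $\mathfrak S_I$. By the branching rule, it vanishes on $S^\nu$ unless $\lambda\subseteq\nu$. By Theorem \ref{KPthm} and \eqref{translate}, the substitution $\Delta^\lambda\mapsto\beta^\lambda$ therefore respects the Pl\"ucker relations and sends $\Delta^\lambda(t)$ to $\beta^\lambda(t)$.

In $\beta^\lambda(p_a)$, only the sets $I\supseteq I_a$ contribute. For such $I$, the projector commutes with $\mathfrak S_{I_a}$. By the branching rule again, it kills the $S^{\mu^a}$-isotypic part unless $\lambda\supseteq\mu^a$. Thus $\beta^\lambda(p_a)=0$ on $B$ whenever $\lambda\not\supseteq\mu^a$, as required.

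\medskip
\textbf{Step 2:} Construction of the sheaf.

Homogenize by writing $z_i=x_i/y_i$ for $i\le N$. Since $\beta^\lambda$ has degree at most one in each $z_i$, it becomes an element of
\[
\End(B)\otimes H^0\big((\PP^1)^N,\OO(1,\dots,1)\big).
\]
For $k\in\mathbb Z$, put
\[
\mathcal G_k=\OO(k+c-1,\;k+2c-1,\;\dots,\;k+Nc-1),\qquad
\Gamma=\bigoplus_{k}B\otimes H^0\big((\PP^1)^N,\mathcal G_k\big).
\]
By Step 1, $\Gamma$ is a graded module over the quotient $A$ of $\C[\Delta^\lambda:\lambda\subseteq\nu]$ by the Pl\"ucker relations and the linear equations of the $\Omega_{\mu^a}(p_a)$. We have $\operatorname{Proj}A=Z$.

The element $\Delta^\emptyset(t)$ acts as multiplication by
\[
\prod_a(t-p_a)^{|\mu^a|}\cdot\prod_{i=1}^N(x_i+ty_i).
\]
Multiplication by the first factor is an injective linear map on polynomials in $t$. Hence there are linear forms $w_0,\dots,w_N\in A$ which act as the coefficients of the second factor. These coefficients define the finite flat morphism
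\[
q\colon(\PP^1)^N\to\operatorname{Sym}^N\PP^1=\PP^N,\qquad q^*\OO(1)=\OO(1,\dots,1).
\]
As a $\C[w_0,\dots,w_N]$-module, $\Gamma$ is thus the module of twisted global sections of the vector bundle $B\otimes q_*\mathcal G_0$. In particular, it is finitely generated. Let $E$ be the coherent sheaf on $Z$ associated with $\Gamma$.

\medskip
\textbf{Step 3:} Cohomology and rank.

Since $\Gamma$ is finite over $\C[w_0,\dots,w_N]$, the forms $w_j$ define a finite morphism from the scheme-theoretic support of $E$ to $\PP^N$. The direct image of $E$ is $B\otimes q_*\mathcal G_0$. Consequently
\[
H^i(Z,E(k))\cong B\otimes H^i\big((\PP^1)^N,\mathcal G_k\big)\quad\text{for all } i,k.
\]
For $k=-tc$ with $1\le t\le N$, the $t$-th factor of $\mathcal G_k$ is $\OO_{\PP^1}(-1)$, so all these groups vanish. Hence $E$ is Ulrich with respect to $\OO(c)$. Finally,
\[
\chi(E(k))=\dim B\cdot\prod_{t=1}^N(k+tc).
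\]
The leading coefficient of this polynomial is also $\operatorname{rank}(E)\deg Z/N!$. By \eqref{degree}, $E$ has rank $N!$.
\end{proof}

\subsection{Rigid configurations are osculating}

Let $\Sigma$ be the star-shaped quiver with central vertex $o$ and $r$ arms
\[
(a,\ell)\to(a,\ell-1)\to\dots\to(a,1)\to o\qquad(1\le a\le r).
\]
We call a representation of $\Sigma$ a \emph{configuration} if all its maps are injective. It amounts to a vector space $W$ with $r$ partial flags $W\supseteq F_a^1\supseteq\dots\supseteq F_a^\ell$.

\begin{prop}\label{rigid}
Let $M_0$ be a rigid configuration. Let $M$ be the configuration with the same dimension vector whose $a$-th flag consists of members of the osculating flag at $p_a$, where $p_1,\dots,p_r$ are distinct. Then $M\cong M_0$.
\end{prop}

\begin{proof}
\textbf{Step 1:} For every subrepresentation $M'\subseteq M$, there is a subrepresentation of $M_0$ with the same dimension vector.

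Let $\mu^a$ be the ramification of $M'_o$ at $p_a$. By Theorem \ref{EHthm}, $\prod_a\sigma_{\mu^a}\ne0$. So the Schubert varieties of these classes meet for every choice of $r$ complete flags. Choose flags refining the flags $F_a^\bullet$ of $M_0$. We obtain a subspace $U\subseteq(M_0)_o$ with
\[
\dim U=\dim M'_o,\qquad \dim(U\cap F_a^j)\ge\dim M'_{(a,j)}.
\]
Starting from the end of each arm, choose nested subspaces of the $U\cap F_a^j$ of dimensions exactly $\dim M'_{(a,j)}$. This gives the required subrepresentation. Subtracting dimension vectors gives the same statement for quotients.

\medskip
\textbf{Step 2:} Let $T$ be given by Lemma \ref{tilt} for $M_0$. Then $\Ext^1(T,M)=\Ext^1(M,T)=0$.

Let $M'\subseteq M$ be the sum of the images of all maps $T\to M$. It is a quotient of a sum of copies of $T$, so $\Ext^1(T,M')=0$. Also $\Hom(T,M')=\Hom(T,M)$. The long exact sequence gives $\Hom(T,M/M')=0$ and $\Ext^1(T,M)\cong\Ext^1(T,M/M')$. Therefore
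\[
\dim\Ext^1(T,M)=-\langle T,M/M'\rangle .
\]
By Step 1, $M_0$ has a quotient $C$ with the dimension vector of $M/M'$. Since $\Ext^1(T,M_0)=0$, we have $\Ext^1(T,C)=0$. Hence $\langle T,M/M'\rangle=\langle T,C\rangle\ge0$, and $\Ext^1(T,M)=0$.

Dually, let $M''$ be the intersection of the kernels of all maps $M\to T$. Then $\dim\Ext^1(M,T)=-\langle M'',T\rangle$. By Step 1, $M_0$ has a subrepresentation $C'$ with the dimension vector of $M''$. It satisfies $\Ext^1(C',T)=0$, so $\langle M'',T\rangle\ge0$. Thus $\Ext^1(M,T)=0$.

By Lemma \ref{tilt}, $M$ is a direct summand of a sum of copies of $T$, and so it is rigid. It has the same dimension vector as $M_0$, so $M\cong M_0$.
\end{proof}

\subsection{Quiver Grassmannians}

\noindent\textbf{Proof of Theorem \ref{quiver}:}
Let $h_1,\dots,h_r$ satisfy \eqref{adm}. Take the star-shaped quiver $\Sigma$ with $r$ arms of length $\ell\geq\max_{a,i} h_a(i)$.

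\medskip
\textbf{Step 1:} Construction of a rigid configuration.

For each vertex $i$ of $Q$, let $R_i$ be the configuration with central space $\C$ in which $F_a^j=\C$ for $j\le h_a(i)$ and $F_a^j=0$ otherwise. A nonzero map $R_i\to R_j$ exists exactly when $h_a(i)\le h_a(j)$ for all $a$. By \eqref{adm}, $\dim\Hom(R_i,R_j)=\delta_{ij}$.

In the Euler form $\langle R_i,R_j\rangle$, the central vertex contributes $1$. The $a$-th arm contributes
\[
\min\{h_a(i),h_a(j)\}-\min\{h_a(i),h_a(j)+1\},
\]
which is $-1$ if $h_a(i)>h_a(j)$ and $0$ otherwise. By \eqref{adm}, $\dim\Ext^1(R_i,R_j)$ is the number of arrows $i\to j$. So Lemma \ref{embed} provides a functor $\Phi$ and an object $P$.

Put $M_0=\Phi(V)$. It is rigid. It is also a configuration, being an iterated extension of the $R_i$. Denote its central space by $W$ and its flags by $F_a^\bullet$.

The functor $V'\mapsto\Phi(V')_o$ is exact, so it is represented by a projective object of $\rep Q$. It takes every simple object to a line. Hence each indecomposable projective occurs once in the representing object, and the functor is isomorphic to $V'\mapsto\bigoplus_iV'_i$. Put $d=\sum_i e_i$. We obtain a closed embedding
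\[
\iota\colon X\hookrightarrow Gr(d,W),\qquad (U_i)\mapsto\bigoplus_iU_i,\qquad \iota^*\OO(1)=L.
\]

\medskip
\textbf{Step 2:} The image of $\iota$ is an intersection of Schubert varieties.

Let $\alpha=\sum_ie_i\,\underline{\dim}\,R_i$, and consider the Schubert varieties
\[
\Omega_a=\{U\in Gr(d,W):\dim(U\cap F_a^j)\ge\alpha_{(a,j)}\text{ for all } j\},
\]
with their reduced structures. Let $Z$ be their scheme-theoretic intersection. Since $\Phi$ is exact, $\iota(X)\subseteq Z$.

Conversely, let $U\in Z$. As in the proof of Proposition \ref{rigid}, $U$ is the central space of a subrepresentation $M'\subseteq M_0$ of dimension vector $\alpha$. We have $\Hom(P,M')\subseteq\Hom(P,M_0)=0$ and
\[
\langle P,M'\rangle=\sum_ie_i\langle P,R_i\rangle=0.
\]
Hence $\Ext^1(P,M')=0$, so $M'=\Phi(V')$ for a subrepresentation $V'\subseteq V$. The dimension vectors of the $R_i$ are linearly independent, because their Euler matrix is unitriangular in a suitable order. So $V'$ has dimension vector $e$, and $U\in\iota(X)$. Thus $Z=\iota(X)$ as sets.

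\medskip
\textbf{Step 3:} The scheme $Z$ is reduced.

In characteristic zero, general translates of the reduced varieties $\Omega_a$ have reduced intersection, by Kleiman's transversality argument \cite{Kl}. Each $\Omega_a$ is determined by the partial flag $F_a^\bullet$. Since $M_0$ is rigid, the tuple of these flags lies in a dense $GL(W)$-orbit in the product of the corresponding flag varieties. A general tuple of translates is therefore carried to $(\Omega_1,\dots,\Omega_r)$ by a single element of $GL(W)$. Hence $Z$ is reduced, and $(Z,\OO(1))\cong(X,L)$.

By Proposition \ref{rigid}, we may identify $W$ with a space of polynomials so that each $F_a^\bullet$ is part of the osculating flag at $p_a$, for distinct points $p_a$. Then $\Omega_a=\Omega_{\mu^a}(p_a)$ for some partition $\mu^a$, and Proposition \ref{construct} gives the required bundle. \hfill$\square$

\subsection{Flag varieties}

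\noindent\textbf{Proof of Theorem \ref{main}:}
Let $Q$ be a quiver whose underlying graph is a tree. Its representation with $\C$ at every vertex and identity maps has endomorphism ring $\C$ and Euler form $1$ with itself, so it is rigid. Let $V$ be the sum of $n$ copies of it. Then $V$ is rigid, and $Gr_e(V)$ parametrizes subspaces $U_i\subseteq\C^n$ of dimensions $e_i$ with $U_i\subseteq U_j$ for every arrow $i\to j$.

\medskip
\textbf{Case (a).} The quiver $1\to2\to3\to4$ is admissible, by the following functions.
\[
\begin{array}{c|cccc}
i&1&2&3&4\\\hline
h_1(i)&1&0&1&0\\
h_2(i)&2&1&0&2\\
h_3(i)&0&3&2&1
\end{array}
\]
From column $i$ to column $i+1$, two entries decrease and one increases. Between nonadjacent columns, one entry decreases, one increases and one is unchanged. This is \eqref{adm}.

Restrict to the first $a_1+\dots+a_s$ vertices. Let $e$ list $k_1$ repeated $a_1$ times, then $k_2$ repeated $a_2$ times, and so on. An inclusion between subspaces of equal dimension is an equality. So $Gr_e(V)=X$, and the polarization of Theorem \ref{quiver} is $L$.

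\medskip
\textbf{Case (b).} Take the quiver with arrows $v_j\to x$ for $1\le j\le b$ and one arrow $x\to y$. It is admissible, by the following functions.
\[
\begin{array}{c|ccc}
&v_j&x&y\\\hline
h_1&j&0&b+1\\
h_2&b+2-j&1&0\\
h_3&0&1&0
\end{array}
\]
Assign the dimension $k_1$ to $v_1$, the dimension $k_2$ to $v_2,\dots,v_b$ and $x$, and the dimension $k_3$ to $y$. Then $Gr_e(V)=F(k_1,k_2,k_3;n)$, polarized by $L_1\otimes L_2^b\otimes L_3$. Deleting $y$ or $v_1$ gives the polarizations $(1,b)$ and $(b,1)$ on two-step flag varieties.

In both cases, Theorem \ref{quiver} gives an Ulrich bundle of rank $N!$ with respect to $L^c$.

\medskip
\textbf{The lower bound.} Assume (a), and suppose that every prime $p\le N$ divides $c$. Let $E$ be Ulrich with respect to $L^c$. The polynomial $\chi(E\otimes L^k)$ in $k$ has degree $N$ and vanishes at $-c,\dots,-Nc$. Evaluating it at $k=1$ gives
\[
\frac{\operatorname{rank}(E)\,(L^N)}{N!}\prod_{t=1}^N(1+tc)\in\mathbb Z,
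\]
where $(L^N)$ is the degree of $X$ with respect to $L$. Every factor $1+tc$ is coprime to $N!$. Hence $\operatorname{rank}(E)\ge N!/(L^N)$.

Let $\Pi$ be the set of the $N$ pairs $1\le i<j\le n$ with $i\le k_m<j$ for some $m$. The Weyl dimension formula gives
\[
\frac{N!}{(L^N)}=\prod_{(i,j)\in\Pi}\frac{j-i}{\sum_{m:\,i\le k_m<j}a_m}\ \ge\ 4^{-N}\prod_{(i,j)\in\Pi}(j-i).
\]
At most $sh\le4h$ pairs in $\Pi$ have $j-i=h$. So at most $2h(h+1)\le4h^2$ pairs have $j-i\le h$, and the $t$-th smallest difference is at least $\sqrt t/2$. The last product is therefore at least $2^{-N}\sqrt{N!}$, and $\operatorname{rank}(E)\ge8^{-N}\sqrt{N!}$. \hfill$\square$

\end{document}
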